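# Kinks, antikinks and the exact low-temperature thermodynamics of the Δ-chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature thermodynamics of the spin-1/2 Δ-chain rigorously from its Hamiltonian. The exact antikink is shown to form an isolated spin-1/2 band near its minimum energy $\epsilon_0$. A convergent expansion includes the interactions between domain walls to all orders, and shows that they change the free energy only by an exponentially small relative amount. The specific heat behaves as $T^{-7/4}e^{-\epsilon_0/2T}$, with a prefactor fixed by $\epsilon_0$ and the antikink mass. We also show that every tree of corner-sharing triangles has exactly the same gap as the longest Δ-chain that it contains.

## I. Introduction

Antiferromagnets built from corner-sharing triangles, such as the kagome magnet, have highly degenerate classical ground states and unusual thermal properties. Even when their excitations can be guessed, it is difficult to connect them to the thermodynamics in a controlled way. The simplest example is the spin-1/2 Δ-chain,

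$$H_N=\sum_{i=1}^N h_i,\qquad h_i=\mathbf S_{2i-1}\!\cdot\!\mathbf S_{2i}+\mathbf S_{2i}\!\cdot\!\mathbf S_{2i+1}+\mathbf S_{2i-1}\!\cdot\!\mathbf S_{2i+1}+\tfrac34=\tfrac32(1-Q_i).\tag{1}$$

Here $Q_i$ projects triangle $i$ onto total spin 1/2.

Monti and Sütő found its dimer ground states and proved that it has a gap [1]. Kubo observed a low-temperature peak in the specific heat [2]. Nakamura and Kubo [3] and Sen *et al.* [4] explained the excitations by two kinds of domain wall: a kink of zero energy and a mobile antikink. From finite chains, Ref. [3] estimated the antikink energy $\epsilon_0\simeq0.215$ and mass $m\simeq1.21$, and proposed a Schottky formula for the specific heat. Reference [4] assumed that the walls form an ideal gas and inserted a variational dispersion. Later studies also describe the walls variationally or numerically [5,6].

These works prove neither that the exact antikink has a band nor that the gas picture holds. The antikink is dressed by virtual pairs, and thermal walls are separated by distances exponentially large in $\beta=1/T$. We prove the following three results.

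*Antikink band.* The bottom of the spectrum of an isolated antikink is a single spin-1/2 band. It is analytic on an interval $|k|\le k_0$ around its unique minimum, and

$$\epsilon(k)=\epsilon_0+\frac{k^2}{2m}+O(k^4),\qquad \frac2{15}\le\epsilon_0\le\frac14,\qquad 0<m<\infty.\tag{2}$$

*Free energy.* Let $\eta$ be the magnetic field divided by $T$, and put $z=2\cosh(\eta/2)$ and $Z_N=\mathrm{Tr}\,e^{-\beta H_N+\eta S^z}$. Uniformly for bounded $\eta$, there is $\delta>0$ such that

$$p:=\lim_{N\to\infty}\frac{\ln Z_N}{N}=z\sqrt q\,\bigl[1+O(e^{-\delta\beta})\bigr],\qquad q=\int_{-k_0}^{k_0}\frac{dk}{2\pi}\,e^{-\beta\epsilon(k)}.\tag{3}$$

This formula may be differentiated any number of times in $\beta$ and $\eta$. In zero field, the specific heat and susceptibility per triangle are

$$C=\frac{\epsilon_0^2}{2}\Bigl(\frac m{2\pi}\Bigr)^{1/4}\frac{e^{-\epsilon_0/2T}}{T^{7/4}}[1+O(T)],\qquad \chi=\frac12\Bigl(\frac m{2\pi}\Bigr)^{1/4}\frac{e^{-\epsilon_0/2T}}{T^{3/4}}[1+O(T)].\tag{4}$$

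The leading term of (3) has the form anticipated in Ref. [4]. Here it is proved with the exact band and with no assumption about bound states. It is also the first term of a convergent expansion that gives all further corrections.

*Trees.* Every finite tree of corner-sharing triangles has the same gap as its longest Δ-chain, and this gap is at least 2/15. This covers the Husimi cactus, which is used as a model for the kagome lattice [7].

Section II treats the excitations. Section III derives the expansion of the partition function, and Sec. IV obtains the specific heat from it. We conclude in Sec. V.

## II. Elementary excitations

### A. Conservation of kinks

Let $L_i$ and $R_i$ project onto the singlets on $(2i-1,2i)$ and $(2i,2i+1)$, called L- and R-dimers. Then

$$h_i=1-L_i+(\mathbf S_{2i-1}+\mathbf S_{2i})\cdot\mathbf S_{2i+1},\qquad h_iL_i=0,\qquad L_{i+1}h_iL_{i+1}=(1-L_i)L_{i+1}.\tag{5}$$

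Hence $L_a\cdots L_b$ commutes with every $h_i$ except $h_{a-1}$. The mirror statements hold for $R$. On an open chain, the first index with $L_i=0$ is therefore conserved, and so is the last index with $R_i=0$. The conservation of the end bond was noted in Ref. [3].

For $n\ge2$, let $K_n$ be $H_n$ restricted to $L_1=R_n=0$. Let $K_1=3/2$ on the quartet of one triangle. A singlet on an end bond simply removes that triangle, so for $N\ge2$,

$$Z_N-2Z_{N-1}+Z_{N-2}=\mathrm{Tr}\,e^{-\beta K_N+\eta S^z}.$$

Solving this recursion gives

$$Z_N=(N+1)z+\sum_{n=1}^N(N-n+1)\,\mathrm{Tr}\,e^{-\beta K_n+\eta S^z}.\tag{6}$$

By *compression* to a projector $\Pi$ we mean the operator $\Pi H\Pi$ on the range of $\Pi$. All our projectors commute with $S^z$. By the min-max principle, compression cannot increase a partition function.

We use the two open systems of Ref. [3]. The Open-B system is obtained by compressing $H_N$ to $L_N=1$ and discarding the decoupled spin $2N+1$. Its Hamiltonian is $H_{N-2}+1-L_{N-1}$. The Open-A system is obtained by also compressing to $R_1=1$ and discarding spin 1. We denote their partition functions by $B_N$ and $A_N$.

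### B. A lower bound on the excitation energy

We use the sign-free dimer basis that Nakamura obtained from the Kennedy–Tasaki transformation [8]. In this basis the Δ-chain turns out to be a Markov generator.

Group $2n$ spins into the pairs $(2i-1,2i)$. Label a state of a pair by the $2\times2$ matrix $X$ that produces it from the singlet when applied to the first spin. The Pauli matrices of the two spins then act as $X\mapsto\sigma^\alpha X$ and $X\mapsto-X\sigma^\alpha$.

Index $\sigma^0=1$ and the Pauli matrices by $\mathbb Z_2\times\mathbb Z_2$. Take the orthonormal basis $|g\rangle\propto\sigma^{g_1}\otimes\cdots\otimes\sigma^{g_n}$. Fix its phases so that the ordered product of the factors, phase included, is $\sigma^{g_1+\dots+g_n}$.

The last term of $h_i$ in (5) maps neighbouring factors $X\otimes Y$ to

$$\tfrac14\sum_\alpha[\sigma^\alpha,X]\otimes\sigma^\alpha Y=-\tfrac12{\sum_\alpha}'X\sigma^\alpha\otimes\sigma^\alpha Y,$$

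where the primed sum runs over the $\sigma^\alpha$ that anticommute with $X$. Each $X\sigma^\alpha\otimes\sigma^\alpha Y$ has the same ordered product as $X\otimes Y$. Thus $h_i|g\rangle=0$ if $g_i=0$, and otherwise

$$h_i|g\rangle=\tfrac12\sum_{\alpha\ne0,g_i}\bigl(|g\rangle-|\dots,g_i+\alpha,g_{i+1}+\alpha,\dots\rangle\bigr).\tag{7}$$

We call these transitions *moves*. We now show that

$$H_{n-1}+\tfrac12(1-L_n)\ \ge\ \gamma:=\tfrac2{15}\qquad\text{on the subspace }L_1=0.\tag{8}$$

We use Barta's inequality: a real symmetric matrix $\mathsf H$ with nonpositive off-diagonal entries is bounded below by $\min_g(\mathsf H\Phi)(g)/\Phi(g)$ for any positive vector $\Phi$.

Let $r$ be the last index with $g_r\neq0$, and put $g_i=0$ for $i\le0$. Call $g$ *generic* if $g_{r-1}\notin\{0,g_r\}$. Take $\Phi=(2/3)^r$ for generic $g$, and $\Phi=\frac9{10}(2/3)^r$ otherwise. A move $g\to g'$ contributes $\frac12[1-\Phi(g')/\Phi(g)]$ to the ratio, so only $h_r$, $h_{r-1}$ and $h_{r-2}$ matter. Writing $(g_{r-1},g_r)=(a,b)$ in the generic case, we have these lower bounds:

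| Configuration | $h_r$ | $h_{r-1}$ | $h_{r-2}$ | Total |
|---|---|---|---|---|
| not generic | 7/27 | 0 | −1/9 | 4/27 |
| generic, $g_{r-2}\in\{0,a+b\}$ | 1/3 | −7/40 | 0 | 19/120 |
| generic, $g_{r-2}\in\{a,b\}$ | 1/3 | −1/4 | 1/20 | 2/15 |

Both moves of $h_r$ raise $r$ by one and give a generic configuration. In the first row, $h_{r-1}$ does not change $\Phi$. In the other rows it turns $(a,b)$ into $(b,a)$ or $(a+b,0)$, and the latter configuration is generic only in the third row. In that row $h_{r-2}$ admits $\alpha=a+b$, which gives a nongeneric configuration. If $r=n$, the boundary term replaces the entry for $h_r$ by the larger value 1/2. This proves (8).

Apply (8) starting from the first index with $L_i=0$. It shows that the L-dimer state is the only zero mode of the Open-B system, and that all other levels are at least $\gamma$.

Next, $K_2=2+\mathbf S_3\cdot\mathbf J$, where $\mathbf J$ is the sum of two spins 1. Hence $K_2\ge\frac12$, and so $h_{n-1}+h_n\ge\frac12(1-L_{n-1})$ when $R_n=0$. Equation (8) now gives $K_n\ge\gamma$ for all $n$.

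The property of $\gamma$ needed below is $2\gamma>1/4$.

### C. Trees of triangles

A Δ-tree is built from one triangle by repeatedly attaching a new triangle at a single existing site. Let $d$ be the length of its longest Δ-chain. By (6), the smallest positive level of that chain is $\gamma_d=\min_{n\le d}\min\operatorname{spec}K_n$. We show that the tree has the same smallest positive level.

Call a triangle a leaf if two of its sites belong to no other triangle. The total spin of this pair is conserved, and its singlet sector is the Hamiltonian of the tree without that leaf. Removing leaves one at a time shows that every level of the longest chain is a level of the tree.

For the converse, use induction on the number of triangles, the case of one triangle being trivial. The induction hypothesis covers every sector in which some leaf carries a singlet. In the remaining sector, choose two leaves and drop all $h_i\ge0$ outside the chain joining them. What remains is $K_n\ge\gamma_d$, for some $n\le d$. This completes the proof.

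On the infinite Husimi lattice, take any state in which every $h_i$ vanishes. The inequality $H^2\ge\gamma H$ for finite subtrees passes to its locally excited vectors, which form a core for the Hamiltonian. That Hamiltonian therefore has no spectrum in $(0,2/15)$. Tensor-network studies have reported gapless behaviour on this lattice [9]. In states of this kind, the only excitations below 2/15 are exact zero modes.

### D. An isolated antikink

Let $\mathcal H$ be generated by the states of the infinite chain that have R-dimers far to the left and L-dimers far to the right. Define $H=\sum h_i$ by closing its quadratic form on these states. Write $R_{\le j}=\prod_{i\le j}R_i$ and $L_{\ge j}=\prod_{i\ge j}L_i$.

The Open-A system is the compression of $H$ to $R_{\le1}=L_{\ge N}=1$. Its ground energy therefore decreases to $\epsilon_0:=\inf\operatorname{spec}H$, and $A_N$ increases with $N$. The Open-B bound, applied to both half-chains, gives

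$$H\ge\gamma(1-R_{\le j})+\gamma(1-L_{\ge j+1}).\tag{9}$$

Letting $j\to-\infty$ shows that $\epsilon_0\ge\gamma$.

Take as the position $r$ of the antikink the last index with $L_r=0$. It changes by at most one in a move, and only $h_r$ connects $r$ with $r+1$. The part of $H$ that is off-diagonal in $r$ thus has norm at most 3. Fourier transformation in $r$ gives operators $H(k)$ on the subspace $r=0$. They depend on $k$ through bounded analytic terms.

*Discrete spectrum.* On the subspace $r=0$, the projector $\Pi_M=R_{\le-M}$ has finite rank for $M\ge2$. Suppose that each position component of $\psi\in\mathcal H$ satisfies $R_{\le r-M}\psi_r=0$. By (9), the part of $\psi$ with $j<r\le j+M$ has mean energy at least $2\gamma$.

Summing over $j$ counts each diagonal term of $H$ exactly $M$ times and each off-diagonal term $M-1$ times. Hence $\psi$ has mean energy at least $2\gamma-3/M$. The same bound then holds for $H(k)$ on $\ker\Pi_M$. By the min-max principle, the spectrum of $H(k)$ below $2\gamma$ is discrete.

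*Colour variables.* Put $c_i=\sum_{j>i}g_j$. A move of $h_i$ is allowed when $c_i\ne c_{i-1}$. It changes $c_i$ to one of the two colours that differ from both. This is a four-colour relative of the East model [10]. The projector $R_i$ maps $X\otimes Y$ to $\frac14\sum_\alpha X\sigma^\alpha\otimes\sigma^\alpha Y$, with $\alpha=0$ included, so it averages over $c_i$.

A state with $R_{\le a}=1$ is a state of the spins from $2a+2$ onward. Adding a spectator spin at $2a+1$ turns it into a function of $c_a,c_{a+1},\dots$. Lowering $a$ by one amounts to adding a singlet on $(2a-1,2a)$ and applying $2R_a$, which also fixes our sign convention for R-dimers. This passes the old value of $c_a$ to $c_{a-1}$ and makes the amplitude independent of the new $c_a$.

The leftmost colour is therefore an inert label. It follows that $\mathbb C^2\otimes\mathcal H$ is four copies of the $L^2$ space of colourings that vanish far to the right, with independent uniform colours far to the left. Each simple level of the colour problem is a twofold level of $H(k)$. Since the spin is half-integer, it is a spin-1/2 doublet.

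The colourings with a given $r$ have total measure proportional to $4^r$. A Bloch function thus has the form $f(c)=2^{-r}e^{ikr}u(c)$ with $u$ translation invariant, and (7) gives

$$\langle u,H(k)u\rangle=\tfrac14\,\mathbb E\sum_{c'}|f(c)-f(c')|^2.\tag{10}$$

Here $\mathbb E$ averages over colourings with $r=0$, and $c'$ runs over the results of one move. For $u=1$ this equals $|1-e^{ik}/2|^2=\frac54-\cos k$, the variational energy of Refs. [3,4]. Hence $\epsilon_0\le\frac14<2\gamma$.

*Irreducibility.* Suppose that $c_{a+1}\ne c_a$. Then $c_{a+1}$ can be given any colour other than $c_a$. Any later $c_i$ can be given any colour: first set $c_{i-1}$, by induction, to a colour different from the old and new values of $c_i$. Working from right to left, we can make any finite recolouring to the right of $a+1$.

Such unequal neighbours occur arbitrarily far to the left in almost every colouring. By Kolmogorov's zero–one law, a function invariant under all moves is therefore constant.

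*The minimum.* At $k=0$, the form (10) does not increase under $u\to|u|$, and it is irreducible. By the Perron–Frobenius theorem [11], its lowest eigenvalue is simple, with an eigenfunction $u_0>0$.

Let $u$ be a normalized lowest eigenfunction at momentum $k$, with energy $\epsilon(k)<2\gamma$, and write $f=|f|e^{i\vartheta}$. Comparing with the trial function $|u|$ at $k=0$ gives

$$\epsilon(k)-\epsilon(0)\ge\tfrac12\,\mathbb E\sum_{c'}|f(c)f(c')|\,\bigl[1-\cos(\vartheta(c')-\vartheta(c))\bigr].\tag{11}$$

Thus $\epsilon(0)=\epsilon_0$. If $\epsilon(k)=\epsilon_0$, then $|u|=u_0$ and $e^{i\vartheta}$ is invariant under moves, hence constant. A translation multiplies it by $e^{ik}$, so $k=0$.

Near $k=0$, the simple eigenvalue $\epsilon(k)$ is analytic and even, and $u=u_0+kv+O(k^2)$ in $L^2$. Along a suitable sequence $k\to0$, we have $\vartheta/k\to r+\operatorname{Im}v/u_0$ almost everywhere. If $\epsilon''(0)=0$, then (11) and Fatou's lemma make this limit invariant under moves, hence constant. But it increases by one under translation. Therefore $\epsilon''(0)>0$, and (2) is proved.

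By continuity in $k$, we can choose $k_0$ so small that this band is the only spectrum of $H$ below $E_*:=\epsilon(k_0)>\epsilon_0$.

## III. Size dependence of the partition function

In this section $\beta$ is large and $\eta$ lies in a fixed bounded real interval. We write $X\lesssim e^{-a\beta}$ if, for every $a'<a$, we have $|X|\le e^{-a'\beta}$ for all large $\beta$. The constant $\delta>0$ may change from line to line.

### A. Chains of length of order β

For $N=O(\beta)$,

$$Z_N^*:=Z_N-(N+1)z\lesssim e^{-\gamma\beta},\qquad B_N-1\lesssim e^{-\gamma\beta},\qquad A_N\lesssim e^{-\epsilon_0\beta}.\tag{12}$$

To prove this, fix $0<\theta<1$, and choose $\kappa>0$ so that $z^{2\kappa\beta+1}e^{-\theta\gamma\beta}\le1$ for large $\beta$. Delete a bounded number of terms $h_i$ so that each remaining piece has at most $\kappa\beta$ triangles. At inverse temperature $\theta\beta$ and the same $\eta$, each piece has a partition function of at most $z(\kappa\beta+1)+1$. So $Z_N(\theta\beta)$ is bounded by a power of $\beta$.

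In each of the three systems, the levels at or above an energy $E$ contribute at most $e^{-(1-\theta)\beta E}Z_N(\theta\beta)$. Since $\theta$ is arbitrary, (12) follows.

### B. An exact renewal equation

Let $\ell=2w+1$, where $D\beta\le w\le2D\beta$ and $D$ is a large constant. Each end of a chain can be open (o) or compressed onto a dimer (d), as in Sec. II A. In the order (d, o), define

$$F_n=\begin{pmatrix}A_{n\ell}&B_{n\ell}\\B_{n\ell}&Z_{n\ell}\end{pmatrix},\qquad J=\begin{pmatrix}-z&1\\1&0\end{pmatrix}.\tag{13}$$

Let $\mathsf C[\Pi]$ denote the operation of compressing to $\Pi$ before taking the partition function. At each *junction* $j=\ell,2\ell,\dots,(n-1)\ell$, write

$$1=\mathsf C[L_j]+\mathsf C[R_{j+1}]-\mathsf C[L_jR_{j+1}]+\mathsf D_j,\qquad \mathsf D_j=(1-\mathsf C[L_j])(1-\mathsf C[R_{j+1}]).$$

By (5), each of the first three terms cuts the chain in two. They create the pairs of ends (d, o), (o, d) and (d, d), respectively. The third also leaves a free spin, of weight $z$. These are the entries of $J$.

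Let $W_n$ be the matrix obtained from $F_n$ by applying $\mathsf D_j$ at every junction. Then

$$F_n=\sum_{s\ge1}\ \sum_{n_1+\dots+n_s=n}W_{n_1}JW_{n_2}\cdots JW_{n_s}.\tag{14}$$

In particular, $W_1=F_1$ and $W_2=F_2-F_1JF_1$. The main estimate is that, for every $\gamma'<\gamma$ and all large $\beta$,

$$|W_n^{ab}|\le e^{-(n-1)\gamma'\beta}\qquad\text{for all }n\ge2.\tag{15}$$

To prove it, we use a Poisson representation, as in Ref. [12]. Give each triangle an independent clock of rate 3/2 on a time circle of length $\beta$. By (1), $e^{-\beta H}$ is the expectation of the time-ordered product with one factor $Q_i$ for each ring of clock $i$. The operation $\mathsf C[\Pi]$ inserts $\Pi$ into every gap of this cyclic product.

The *core* of junction $j$ consists of the triangles $j-w+1,\dots,j+w$. Outside the cores there remain two end pieces of $w$ triangles each, and $n$ single triangles that separate all these pieces. Put

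$$P^L=L_{j-w+1}\cdots L_j,\qquad P^R=R_{j+1}\cdots R_{j+w},\qquad E_j=(1-P^L)(1-P^R).$$

By Sec. II, $E_j$ commutes with the Hamiltonian of the core. On the range of $E_j$, that Hamiltonian is a direct sum of operators $K_s$, so it has no zero modes.

Call the junction *crossed* if, within one turn of the circle, the clocks $j-w+1,\dots,j-1$ ring in this order, or the clocks $j+w,\dots,j+2$ do. These events are independent for different junctions. Counting ordered sequences of rings bounds their probability by

$$\rho=\frac{2(3\beta/2)^{w-1}}{(w-2)!}.$$

Suppose that $j$ is not crossed. Expand $(1-\mathsf C[L_j])(1-\mathsf C[1-P^L])$ by resolving the identity in every gap. Each resulting term has $P^L$ in some gap and $1-L_j$ in some gap.

Follow the product once around the circle, starting from $P^L$. The property $L_y\cdots L_j=1$ survives every inserted projector and every $Q_i$ except $Q_{y-1}$. After $Q_{y-1}$, it still holds with $y$ replaced by $y+1$. Without a crossing, $L_j=1$ therefore holds throughout, and the term vanishes.

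This argument and its mirror image show that $\mathsf D_j=\mathsf D_j\mathsf C[E_j]$ at an uncrossed junction. For every realization of the clocks, we thus have

$$\mathsf D_j=\mathsf D_j\mathsf C[E_j]+\mathbf 1(j\text{ crossed})\,\mathsf D_j(1-\mathsf C[E_j]).$$

The first part consists of four signed compressions and the second of eight. Choose one of these twelve terms at each junction.

Condition on the clocks of the separating triangles and of the cores that carry an indicator. Let $H'$ be the compressed Hamiltonian of the other triangles. Averaging over their clocks gives factors $e^{-t(H'-\eta S^z/\beta)}$, of total duration $\beta$, separated by contractions. By Hölder's inequality for Schatten norms, the trace is at most $\mathrm{Tr}\,e^{-\beta H'+\eta S^z}$ in modulus.

This last trace factorizes:

- A core without an indicator is compressed inside $E_j$ and gives at most $Z^*_{2w}$.
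- A core with an indicator gives at most $z^{4w+1}$.
- Each end piece gives at most $Z_w$.
- The apex of each separating triangle gives $z$.

Averaging the indicators and summing over the choices yields

$$|W_n^{ab}|\le z^nZ_w^2\,\bigl(4Z_{2w}^*+8z^{4w+1}\rho\bigr)^{n-1}.$$

For large $D$, Stirling's formula gives $z^{4w+1}\rho\le e^{-\beta}$. Together with (12), this proves (15).

Now set $G(x)=\sum_nJW_nx^n$. Equation (14) becomes

$$\sum_{n\ge1}JF_nx^n=(1-G)^{-1}-1,\qquad G(x)=x\begin{pmatrix}1&z\ell\\0&1\end{pmatrix}+V(x),\tag{16}$$

where the second equation defines $V$. For a power series, write $\|V\|=\sum_n2^n|V_n|$. Then

$$\|V\|\lesssim e^{-\gamma\beta},\qquad\|V_{21}\|\lesssim e^{-\epsilon_0\beta}.\tag{17}$$

The first bound follows from (12) and (15). For the second, the coefficients of $V_{21}$ are $W_n^{dd}$. The first two are $A_\ell$ and $A_{2\ell}-2A_\ell B_\ell+zA_\ell^2$, to which (12) applies. The rest are covered by (15), because $2\gamma>\epsilon_0$.

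### C. The weight of one antikink

We identify $V_{21}(1)$ by calculating $A_N$ in two ways.

First, put $\lambda=e^{-\epsilon_0\beta/2}$ and $\Lambda=\operatorname{diag}(1,\lambda)$. By (17), $\Lambda^{-1}G\Lambda=x+U(x)$ with $\|U\|\lesssim\lambda$. Expand

$$(1-x-U)^{-1}=\sum_{s\ge0}U^s(1-x)^{-s-1}.$$

Since $U(0)=0$, the coefficient of $x^n$ in the $s$th term has norm at most $\binom ns\|U\|^s$. Taking the (2,1) entry of (16), we find for $n\|U\|\le1$ that

$$A_{n\ell}=nV_{21}(1)+O(\|V_{21}\|)+O(\lambda n^2\|U\|^2).$$

Consequently,

$$A_{n\ell}-nV_{21}(1)\lesssim e^{-\epsilon_0\beta}\qquad\text{for }n\le e^{\epsilon_0\beta/4}.\tag{18}$$

In particular, $A_N\le1$ for $N\le e^{\epsilon_0\beta/4}$.

Second, arguments of Berezin–Lieb type [13] give, for large $N$ and $0<\theta<1$,

$$zqN\bigl[1-O(\beta N^{-1/2})\bigr]\le A_N\le zqN+ze^{-\beta\epsilon_0}+e^{-(1-\theta)\beta E_*}A_N(\theta\beta).\tag{19}$$

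For the upper bound, let $\phi(E)=\max(e^{-\beta E}-e^{-\beta E_*},0)$. The difference $e^{-\beta E}-\phi(E)$ is at most $e^{-(1-\theta)\beta E_*}e^{-\theta\beta E}$, which gives the last term.

Since $\phi$ is convex, Jensen's inequality bounds its contribution by the trace of $\phi(H)e^{\eta S^z}$ over the Open-A space. That space is the orthogonal sum of one doublet, with $L_{\ge3}=1$, and a subspace with $3\le r<N$. The doublet gives at most $ze^{-\beta\epsilon_0}$. Each value of $r$ gives at most $zq$.

For the lower bound, note from the moves that $H(k)$ maps the range of $\Pi_j$ into that of $\Pi_{j+1}$. The part $(1-\Pi_j)H(k)\Pi_j$ is uniformly bounded. For a normalized band eigenvector $u$, put $u^{(j)}=(\Pi_j-\Pi_{j-1})u$. Then

$$\langle\Pi_ju,[H(k)-\epsilon(k)]\Pi_ju\rangle=-\langle u^{(j)},H(k)u^{(j+1)}\rangle.$$

The moduli of the right-hand sides have a bounded sum, so one of them with $M/2\le j\le M$ is $O(1/M)$. Also $\Pi_ju\to u$ uniformly for $|k|\le k_0$. For each $S^z=\pm\frac12$, the range of $\Pi_M$ therefore contains a unit vector $\tilde u_k$ of mean energy at most $\epsilon(k)+O(1/M)$.

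Take $M=\lfloor\sqrt N\rfloor$ and $\psi_k=\sum_{M<r<N}e^{ikr}|r\rangle\otimes\tilde u_k$. This vector lies in the Open-A space. Its squared norm is $N-M-1$, and its mean energy is at most $\epsilon(k)+O(1/M)$. Moreover,

$$\int_{-k_0}^{k_0}\frac{dk}{2\pi}\,|\psi_k\rangle\langle\psi_k|\le1,$$

because the left side is the compression of a projector. Jensen's inequality now gives the lower bound in (19).

Choose $\theta$ with $(1-\theta)E_*>\epsilon_0$, and take $n=\lfloor e^{\theta\epsilon_0\beta/5}\rfloor$. The remark after (18), applied at inverse temperature $\theta\beta$, gives $A_{n\ell}(\theta\beta)\le1$. Laplace's method gives

$$q=\sqrt{m/2\pi\beta}\;e^{-\beta\epsilon_0}[1+O(1/\beta)].\tag{20}$$

Comparing (18) with (19) at $N=n\ell$, we obtain

$$V_{21}(1)=zq\ell\,\bigl[1+O(e^{-\delta\beta})\bigr].\tag{21}$$

## IV. The low-temperature specific heat

To differentiate the free energy, we extend the estimates to complex parameters. Fix a real point $(\beta_0,\eta_0)$, and keep $\ell$ fixed on the unit bidisc around it. Each $W_n$ is entire in $(\beta,\eta)$. Counting states bounds it by $e^{O(n\beta_0)}$ on this bidisc.

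We use the two-constants theorem, applied to one variable at a time, in the following form. Suppose that a holomorphic function is bounded by $M_1$ on the unit bidisc and by $M_0\le M_1$ at its real points. Then, for any $0<\kappa<1$, it is bounded by $M_0^{1-\kappa}M_1^\kappa$ on a concentric bidisc whose radius depends only on $\kappa$.

Apply this to each coefficient of $V$, entry by entry, and to $W_1^{dd}+W_2^{dd}-zq\ell$. It follows that (15), (17) and (21) hold, with an arbitrarily small loss in the exponents, on a bidisc of radius independent of $\beta_0$. Equation (20) also holds there.

From (16),

$$\det(1-G)=(1-x-V_{11})(1-x-V_{22})-(z\ell x+V_{12})V_{21}.$$

For $|x|\le3/2$ we have $V_{21}(x)=V_{21}(1)+O(|1-x|\,\|V_{21}\|)$. Since $\gamma>\epsilon_0/2$, the ratio $\|V\|/\sqrt{|q|}$ is exponentially small. With $y=(1-x)/(z\ell\sqrt q)$, we therefore obtain

$$\frac{\det(1-G)}{z^2\ell^2q}=y^2-1+O\bigl(e^{-\delta\beta_0}(1+|y|)\bigr).\tag{22}$$

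By Rouché's theorem, there are exactly two zeros $x_\pm$ in $|x|\le3/2$, located at $y=\pm1+O(e^{-\delta\beta_0})$. They are simple, and hence holomorphic in $(\beta,\eta)$.

Equation (16) also gives

$$\sum_{n\ge1}Z_{n\ell}\,x^n=\frac{G_{12}+z(1-G_{11})}{\det(1-G)}-z.$$

At $x_+$ the numerator is $z\ell[1+o(1)]$, so $x_+$ is a pole. For real parameters it is positive and is the pole nearest the origin. The radius of convergence of the series is $e^{-p\ell}$. Hence

$$p=-\ell^{-1}\ln x_+=z\sqrt q\,\bigl[1+O(e^{-\delta\beta_0})\bigr].\tag{23}$$

This proves (3). The estimate holds on a complex bidisc of fixed radius, so Cauchy's inequalities allow it to be differentiated. At $\eta=0$, the formulas $C=\beta^2\partial_\beta^2p$ and $\chi=\beta\,\partial_\eta^2p$, together with (20), give (4).

The equation $\det[1-G(e^{-p\ell})]=0$ is exact, so it also contains the interactions between walls. Suppose that we keep only $W_1,\dots,W_s$, with $s\ge2$. By (15), the left side of (22) changes near $y=1$ by $\lesssim e^{-(s\gamma-\epsilon_0)\beta}$. The root $p_s$ of the truncated equation therefore satisfies

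$$\frac{p_s-p}{p}\lesssim e^{-(s\gamma-\epsilon_0)\beta}.\tag{24}$$

By (14), $p_s$ is determined by chains of at most $s\ell=O(s/T)$ triangles. Such chains fix the bulk free energy to any prescribed exponential order, although the distance between thermal walls is exponentially larger than their length.

We can now compare with the earlier formulas. The Schottky formula of Ref. [3] behaves as $T^{-2}e^{-\epsilon_0/2T}$. Its activation energy is correct, but it exceeds (4) by a factor of order $T^{-1/4}$. The explicit formula of Ref. [4] has activation energy $1/8$, which must be replaced by $\epsilon_0/2$. Inserting the numerical estimates of Ref. [3] into (4) gives

$$C\simeq0.015\,T^{-7/4}e^{-0.1075/T},\qquad\chi\simeq0.33\,T^{-3/4}e^{-0.1075/T}.$$

## V. Conclusion

The low-temperature thermodynamics of the Δ-chain is governed by one exact antikink band. This band determines the leading free energy and all its relative corrections in powers of $T$. The interactions between walls enter only at exponentially smaller orders, and (24) computes them systematically. The conservation law for kinks also shows that branching does not lower the gap: on a tree of triangles, the gap is always that of the longest chain.

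We have not obtained $\epsilon_0$ or $m$ in closed form, and the limit $T\to0$ does not locate the peak of the specific heat. We have also not excluded a weakly bound kink–antikink pair. Such a pair would have energy at least $2/15>\epsilon_0/2$, and the results above hold whether or not it exists.
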